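\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Db}{D^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
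\newcommand{\SEnd}{\mathcal{E}\!\mathit{nd}}

\title{Phantoms by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kemboi et al.\ that produce universal phantoms on the plane blown up at $11$ general points and on the second Hirzebruch surface blown up at $9$ general points. The necessary vanishing is obtained by placing the points on an elliptic curve and moving one of them off it. The proof uses no known case of the SHGH conjecture, no computer calculation, and no Hochschild cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety. A nonzero admissible subcategory $\cC\subset\Db(X)$ is called a \emph{phantom} if $\rK_0(\cC)=0$, and a \emph{universal phantom} if $\rK_0(\cC\boxtimes\Db(Z))=0$ for every smooth projective variety $Z$. The earliest examples came from surfaces of general type \cite{GO,BGKS}. Krah \cite{Kr} found one on the plane blown up at $10$ general points, by applying an involution of the Picard lattice to a full exceptional collection of line bundles.

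Kemboi, Krashen, T.~Liu, Y.~Liu, Mackall, Makarova, Perry, Robotis and Venkatesh \cite{KKL} carried this construction over to other rational surfaces. The purpose of this note is to give a simpler proof of their results. The first was also found by Ma, Xiong and Yang \cite{MXY1}.

\begin{theorem}[{\cite[Theorem 1.1]{KKL}}]\label{thm:11}
Let $X\to\bP^2$ be the blowup of $11$ general points, with line class $H$ and exceptional curves $E_1,\dots,E_{11}$. Put
\[
D_i=-3H+\sum_{j=1}^{11}E_j-E_i,\qquad G=-10H+3\sum_{j=1}^{11}E_j.
\]
Then the line bundles below form an exceptional collection, and the component $\cC$ in
\[
\Db(X)=\langle\cC,\cO_X,\cO_X(D_1),\dots,\cO_X(D_{11}),\cO_X(G),\cO_X(2G)\rangle
\]
is a universal phantom.
\end{theorem}

\begin{remark}
Exceptionality comes down to the emptiness of five linear systems of plane curves. Both \cite{KKL} and \cite{MXY1} deduce this from the computer-assisted theorem of Dumnicki and Jarnicki \cite{DJ}, which proves the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture for multiplicities at most $11$. They then show $\cC\neq0$ with Kuznetsov's theory of heights \cite{Ku2}. We replace both inputs by direct arguments. All five systems are treated at once, and they are empty because a nontrivial line bundle of degree $\le0$ on a curve has no sections.
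\end{remark}

The second result concerns the Hirzebruch surface $\bF_2$.

\begin{theorem}[{\cite[Theorem 1.3]{KKL}}]\label{thm:F2}
Let $X\to\bF_2$ be the blowup of $9$ general points, with exceptional curves $E_1,\dots,E_9$. Write $C$ and $F$ for the pullbacks of the negative section and of a fiber. Put
\[
D_i=-4C-8F+2\sum_{j=1}^9E_j-E_i,\qquad G=-8C-17F+4\sum_{j=1}^9E_j,\qquad S=-C.
\]
Then the line bundles below form an exceptional collection, and the component $\cC$ in
\[
\Db(X)=\langle\cC,\cO_X,\cO_X(D_1),\dots,\cO_X(D_9),\cO_X(G),\cO_X(S+2G),\cO_X(S+3G)\rangle
\]
is a universal phantom.
\end{theorem}

\begin{remark}
The proof in \cite{KKL} rests on Macaulay2 computations over a finite field. Later constructions of phantoms obtain the analogous vanishing from computer evaluation of determinants \cite{HLSZ} or from Dumnicki's diagram cutting \cite{MXY2}. Here Theorem~\ref{thm:F2} costs one more lemma than Theorem~\ref{thm:11}, a classical fact of Atiyah whose proof we include.
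\end{remark}

The same argument reproves Krah's theorem. The third result of \cite{KKL} is a phantom on the ten-point blowup, built from a different involution. We recover it in Theorem~\ref{thm:10} by showing that its collection is Krah's collection for another blowdown to $\bP^2$. We do not revisit the Hochschild cohomology computations by which \cite{KKL} tells phantoms apart.

\subsection{Outline of the proof}
The collections are those of Krah's construction. One applies the involution
\begin{equation}\label{eq:iota}
\iota(D)=m(D)K-D,\qquad m(D)=\frac{2\,D.K}{K^2},
\end{equation}
to a standard full exceptional collection $\cO(L_1),\dots,\cO(L_r)$, where $K$ is the canonical class.

\smallskip\noindent\emph{Step 1.}
An exceptional collection of line bundles with no nonzero maps between distinct members is never full (Lemma~\ref{lem:notfull}). This criterion is a known consequence of \cite{Ku2}. We prove it directly by mutating a skyscraper sheaf. The idea of projecting a skyscraper sheaf to the phantom is due to Mattoo \cite{Ma}, who computes the self-extensions of the projection by a spectral sequence; see also \cite[\S5]{MXY1}, and \cite{LZ} for related obstructions to fullness. The theorems are thereby reduced to showing that $A-m(A)K$ is not effective for certain differences $A=L_j-L_i$.

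\smallskip\noindent\emph{Step 2.}
Put all the points on an anticanonical elliptic curve $\Gamma$, and let the last one move away from $\Gamma$. This gives a threefold containing $\Gamma$, with conormal bundle $V$. Write $m=m(A)$. A family of sections of $A-mK$ has a leading term along $\Gamma$, which is a nonzero section of $\Sym^kV\otimes\cO_\Gamma(A-mK)$ for some $k\le m$ (Lemma~\ref{lem:leading}). This technique is due to Petrakiev \cite[\S2 and \S4]{Pe}, who applies it to systems with equal multiplicities. He moves all the points and bounds $k$ from below using semistability of $V$.

\smallskip\noindent\emph{Step 3.}
For our classes the slope bound leaves the case $k=m$ open. But since only one point moves, $V$ is an extension of two explicit line bundles. For $11$ points they have the same degree, and $\Sym^kV\otimes\cO_\Gamma(A-mK)$ is filtered by nontrivial line bundles of degree $k-m\le0$. So the leading term cannot exist (Proposition~\ref{prop:two}). When $K^2=-1$ we reach the same conclusion after squaring the leading term (Proposition~\ref{prop:one}).

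\subsection{Conventions}
The ground field is $\mathbf C$, and $\Db(X)$ is the bounded derived category of coherent sheaves. A statement holds for \emph{general} points if it holds on a nonempty Zariski open subset of the irreducible variety of ordered tuples of distinct points. The Picard groups of all blowups of a given surface at $n$ ordered distinct points are identified in the usual way. A class is \emph{effective} if its line bundle has a nonzero section.

\section{Preliminaries}

\subsection{Phantoms and exceptional collections}
An exceptional collection $M_1,\dots,M_r$ on a smooth projective variety $X$ gives a semiorthogonal decomposition
\begin{equation}\label{eq:sod}
\Db(X)=\langle\cC,M_1,\dots,M_r\rangle,
\end{equation}
where the admissible subcategory $\cC$ consists of the objects $P$ with $\RHom(M_i,P)=0$ for all $i$.

\begin{lemma}\label{lem:notfull}
Suppose that $\dim X>0$, that the $M_i$ are line bundles, and that $\Hom(M_i,M_j)=0$ for $i<j$. Then $\cC\ne0$.
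\end{lemma}

\begin{proof}
Choose a point $x\in X$. Starting from $P_r=\cO_x$, define $P_{r-1},\dots,P_0$ by the mutation triangles
\[
Q_i\longrightarrow P_i\longrightarrow P_{i-1},\qquad Q_i=\RHom(M_i,P_i)\otimes M_i.
\]
Then $P_{i-1}$ is right orthogonal to $M_i,\dots,M_r$, so $P_0\in\cC$. We show by descending induction on $i$ that
\[
\Hom(\cO_x,P_i)\neq0\qquad\text{and}\qquad\Ext^{<0}(M_j,P_i)=0\ \text{ for }j\le i.
\]
This is clear for $i=r$. If it holds for $i$, then $Q_i$ is a sum of objects $M_i[-l]$ with $l\ge0$. Hence $\Hom(\cO_x,Q_i)=0$, and $\Ext^{\le0}(M_j,Q_i)=0$ for $j<i$. The long exact sequences of the triangle give both claims for $i-1$. In particular $P_0\neq0$.
\end{proof}

The next lemma is standard; compare \cite[\S4]{GO} and \cite[Lemma 2.5]{KKL}. Recall that $\cA\boxtimes\Db(Z)$ is the thick subcategory of $\Db(X\times Z)$ generated by external products of objects of $\cA$ and of $\Db(Z)$. A semiorthogonal decomposition of $\Db(X)$ with components $\cA_i$ induces one of $\Db(X\times Z)$ with components $\cA_i\boxtimes\Db(Z)$ \cite[Proposition 5.1]{Ku1}. If $\cA_i$ is generated by an exceptional object $M$, this component consists of the objects $M\boxtimes U$ with $U\in\Db(Z)$.

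\begin{lemma}\label{lem:universal}
If $X$ also has a full exceptional collection of length $r$, then $\rK_0(\cC\boxtimes\Db(Z))=0$ for every smooth projective variety $Z$.
\end{lemma}

\begin{proof}
The full collection shows that $\rK_0(X)\cong\bZ^r$ and that $\rK_0(X\times Z)$ is generated by external products. By \eqref{eq:sod}, the classes $[M_i]$ span a direct summand of $\rK_0(X)$ of rank $r$, hence all of it. So the classes $[M_i\boxtimes U]$ generate $\rK_0(X\times Z)$. The projection onto the summand $\rK_0(\cC\boxtimes\Db(Z))$ kills each of them.
\end{proof}

\subsection{The reflected collections}
From now on $X$ is a blowup of a surface $B$ at $n$ distinct points, where $(B,n)$ is $(\bP^2,11)$, $(\bP^2,10)$ or $(\bF_2,9)$. Its canonical class is $K=-3H+\sum E_j$ or $K=-2C-4F+\sum E_j$. We have $K^2=-2$ in the first case and $K^2=-1$ in the other two. Thus \eqref{eq:iota} defines an isometric involution of $\Pic(X)$ that fixes $K$.

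Let $(L_1,\dots,L_r)$ be the sequence
\[
(0,E_1,\dots,E_n,H,2H)\qquad\text{or}\qquad(0,E_1,\dots,E_n,F,C+2F,C+3F),
\]
according as $B=\bP^2$ or $B=\bF_2$. The bundles $\cO_X(L_i)$ form a full exceptional collection. It is obtained from Orlov's projective bundle and blowup formulas \cite{Or} by mutating the sheaves $\cO_{E_j}(-1)$ through $\cO_X$.

Call a class \emph{basic} if it has the form $E_a$, $R$ or $R-E_a$, where
\[
R\in\{H,2H\}\ \text{ if }B=\bP^2,\qquad R\in\{F,\,C+F,\,C+2F,\,C+3F\}\ \text{ if }B=\bF_2.
\]
For $i<j$, the difference $L_j-L_i$ is either basic or of the form $E_b-E_a$ with $a\ne b$. Let $N$ be the nef class $H$ if $B=\bP^2$, and the nef class $F$ if $B=\bF_2$. Every basic class $A$ satisfies
\begin{equation}\label{eq:basic}
m(A)>0\qquad\text{and}\qquad 0\le N.A<-N.K.
\end{equation}

\begin{lemma}\label{lem:reduction}
Suppose that $A-m(A)K$ is not effective on $X$ for any basic class $A$. Then $\cO_X(\iota L_1),\dots,\cO_X(\iota L_r)$ is an exceptional collection whose right orthogonal is a universal phantom.
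\end{lemma}

\begin{proof}
Line bundles on a rational surface are exceptional. Let $A=L_j-L_i$ with $i<j$. We claim that none of
\[
-\iota A,\qquad \iota A,\qquad K+\iota A
\]
is effective. If $A$ is basic, the first is excluded by hypothesis, and the other two meet $N$ negatively by \eqref{eq:basic}. If $A=E_b-E_a$, the first two are $\pm(E_b-E_a)$, which are not effective, and the third meets $N$ negatively.

By the claim and Serre duality, $h^0(-\iota A)=h^2(-\iota A)=0$. Since $\iota$ is an isometry fixing $K$, Riemann--Roch gives $\chi(-\iota A)=\chi(-A)=0$. So $h^1(-\iota A)=0$ as well, and the collection is exceptional. As $h^0(\iota A)=0$, Lemmas~\ref{lem:notfull} and~\ref{lem:universal} apply.
\end{proof}

There are finitely many basic classes, so for general points we may check the hypothesis one class at a time. In doing so we are free to renumber the points.

\subsection{Moving one point off an elliptic curve}
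Since $-K_B$ is globally generated and big, there is a smooth connected curve $\Gamma\in|-K_B|$. It has genus one. Only countably many points of $\Gamma$ have a nonzero multiple in a given finitely generated subgroup of $\Pic(\Gamma)$. We can therefore choose $p_1,\dots,p_n\in\Gamma$, one after another, to be $\bZ$-linearly independent modulo the image of $\Pic(B)$.

Let $X_0$ be the blowup of $B$ at these points. We keep the name $\Gamma$ for the strict transform, which is anticanonical on $X_0$. Since $\cO_\Gamma(E_i)=\cO_\Gamma(p_i)$, our choice means that for $D\in\Pic(X_0)$,
\begin{equation}\label{eq:generic}
\text{if some $E_i$ has nonzero coefficient in $D$, then $\cO_\Gamma(D)$ has infinite order in $\Pic(\Gamma)$.}
\end{equation}

Let $Y$ be the blowup of $B$ at $p_1,\dots,p_{n-1}$. Choose a smooth connected affine curve $T$, locally closed in $Y$, that avoids the exceptional curves and meets $\Gamma$ only at $p_n$, transversally. After shrinking $T$, we may assume that the divisor $p_n\in T$ is principal. Let $\cX$ be the blowup of $Y\times T$ along
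\[
\Delta=\{(t,t):t\in T\}.
\]
The morphism $\cX\to T$ is smooth and projective, and its fiber over $t$ is the blowup of $B$ at $p_1,\dots,p_{n-1},t$. The fiber over $p_n$ is $X_0$. Let $\cI\subset\cO_\cX$ be the ideal of the curve $\Gamma\subset X_0\subset\cX$, and let $V=\cI/\cI^2$ be its conormal bundle.

\begin{lemma}\label{lem:conormal}
There are exact sequences
\begin{gather}
0\to\cO_\Gamma\to V\to\cO_\Gamma(K)\to0,\label{eq:V1}\\
0\to\cO_\Gamma(K-E_n)\to V\to\cO_\Gamma(E_n)\to0.\label{eq:V2}
\end{gather}
\end{lemma}

\begin{proof}
A smooth surface $\Sigma\subset\cX$ containing $\Gamma$ gives a conormal sequence
\[
0\to\cO_\cX(-\Sigma)|_\Gamma\to V\to\cO_\Sigma(-\Gamma)|_\Gamma\to0.
\]
For $\Sigma=X_0$ this is \eqref{eq:V1}.

Next let $\Sigma$ be the preimage of $\Gamma\times T\subset Y\times T$. Its class is the pullback of $-K_Y$, so the left term is $\cO_\Gamma(K-E_n)$. The curve $\Delta$ meets $\Gamma\times T$ transversally in the single point $(p_n,p_n)$, so $\Sigma$ is the blowup of $\Gamma\times T$ at that point. In $\Sigma$, the curve $\Gamma$ is the strict transform of the fiber $\Gamma\times\{p_n\}$, and so has normal bundle $\cO_\Gamma(-p_n)$. The right term is therefore $\cO_\Gamma(p_n)=\cO_\Gamma(E_n)$.
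\end{proof}

The following is a form of Petrakiev's ``Basic Lemma'' \cite[Lemma 2.1]{Pe}.

\begin{lemma}\label{lem:leading}
Let $A$ be a basic class and $m=m(A)$. Suppose that
\[
\rH^0\bigl(\Gamma,\Sym^kV\otimes\cO_\Gamma(A-mK)\bigr)=0\qquad\text{for }0\le k\le m.
\]
Then $A-mK$ is not effective on the blowup of $B$ at $n$ general points.
\end{lemma}

\begin{proof}
By semicontinuity it is enough to find one fiber of $\cX\to T$ on which $A-mK$ is not effective. Suppose there is none. Using pullback from $Y$ and the exceptional divisor over $\Delta$, choose a line bundle $\cL$ on $\cX$ of class $A-mK$ on every fiber. By generic base change its direct image on the affine curve $T$ is nonzero, so $\cL$ has a section $s\ne0$. Dividing by a power of the equation of $X_0$, we may assume $s|_{X_0}\ne0$.

Let $k$ be the largest integer such that $s$ is a section of $\cI^k\cL$. Then $s$ has nonzero image in
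\[
\cI^k\cL/\cI^{k+1}\cL=\Sym^kV\otimes\cO_\Gamma(A-mK),
\]
so $k\ge m+1$ by hypothesis. Thus $s|_{X_0}$ vanishes to order at least $m+1$ along $\Gamma$, and the class
\[
A-mK-(m+1)\Gamma=A+K
\]
is effective on $X_0$. But $N$ is nef on $X_0$, and $N.(A+K)<0$ by \eqref{eq:basic}.
\end{proof}

\section{Phantoms on blowups of the projective plane}

\subsection{Eleven points}
Here $K^2=-2$, so $m(A)=-K.A=\deg\cO_\Gamma(A)$.

\begin{proposition}\label{prop:two}
On the blowup of $\bP^2$ at $11$ general points, $A-m(A)K$ is not effective for any basic class $A$.
\end{proposition}

\begin{proof}
After renumbering, $A$ involves no exceptional class other than $E_1$. Put $m=m(A)$ and let $0\le k\le m$. By \eqref{eq:V2}, the bundle $\Sym^kV\otimes\cO_\Gamma(A-mK)$ has a filtration whose quotients are the line bundles $\cO_\Gamma(D)$ with
\[
D=A-mK+a(K-E_{11})+bE_{11},\qquad a,b\ge0,\quad a+b=k.
\]
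On $\Gamma$ the classes $A$, $K$, $E_{11}$ have degrees $m$, $2$, $1$. Hence $\deg\cO_\Gamma(D)=k-m\le0$.

The coefficients of $E_2$ and $E_{11}$ in $D$ are $a-m$ and $b-m$. They are not both zero, because $a+b\le m$ and $m>0$. So $\cO_\Gamma(D)$ is nontrivial by \eqref{eq:generic}, and has no nonzero section. Now apply Lemma~\ref{lem:leading}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:11}]
We have $\iota(E_i)=K-E_i=D_i$ and $\iota(H)=3K-H=G$. The theorem follows from Lemma~\ref{lem:reduction} and Proposition~\ref{prop:two}.
\end{proof}

\begin{remark}
Write $(d;m_1,m_2,\dots)$ for $dH-\sum m_iE_i$, up to the order of the points, with exponents for repeated entries and zeros omitted. The basic classes $E_i$, $H-E_i$, $H$, $2H-E_i$, $2H$ give the systems
\[
(3;1^{10}),\quad(7;3,2^{10}),\quad(10;3^{11}),\quad(17;6,5^{10}),\quad(20;6^{11}).
\]
These are the five systems for which \cite{KKL,MXY1} appeal to \cite{DJ}. Each is nonempty on $X_0$, where it equals $|A+m\Gamma|$. This is why we work in the threefold $\cX$.
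\end{remark}

\subsection{Ten points}
When $K^2=-1$, the bundle $V$ has odd degree and the two line bundles in \eqref{eq:V2} have different degrees. We use instead a result of Atiyah \cite{At}.

\begin{lemma}[Atiyah]\label{lem:atiyah}
Let $W$ be a bundle of rank $2$ and degree $1$ on $\Gamma$ with no line subbundle of positive degree. Then $W\otimes W\cong\bigoplus_\tau(\det W)\otimes\tau$, where $\tau$ runs over the four line bundles with $\tau^{\otimes2}\cong\cO_\Gamma$.
\end{lemma}

\begin{proof}
Put $\delta=\det W$. Each $W\otimes\tau$ has determinant $\delta$, and has a nonzero section by Riemann--Roch. As there is no line subbundle of positive degree, the section vanishes nowhere and the resulting extension of $\delta$ by $\cO_\Gamma$ does not split. Since $\Ext^1(\delta,\cO_\Gamma)$ is one-dimensional, $W\otimes\tau\cong W$.

These isomorphisms embed the four bundles $\tau$ in $\SEnd(W)$ as line subbundles that are nowhere isotropic for the quadratic form $\det$. They are pairwise orthogonal, because $\Hom(\tau\otimes\tau',\cO_\Gamma)=0$ for $\tau\not\cong\tau'$. So they are independent in every fiber, and $\SEnd(W)=\bigoplus\tau$. Finally, $W\otimes W\cong\SEnd(W)\otimes\delta$.
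\end{proof}

\begin{proposition}\label{prop:one}
Let $(B,n)$ be $(\bP^2,10)$ or $(\bF_2,9)$. On the blowup of $B$ at $n$ general points, $A-m(A)K$ is not effective for any basic class $A$.
\end{proposition}

\begin{proof}
In both \eqref{eq:V1} and \eqref{eq:V2}, the subbundle now has degree $0$ and the quotient has degree $1$. A line subbundle of $V$ of positive degree would map isomorphically onto both quotients. This would make $\cO_\Gamma(K-E_n)$ trivial, contrary to \eqref{eq:generic}. So Lemma~\ref{lem:atiyah} applies to $V$, whose determinant is $\cO_\Gamma(K)$.

Again assume that $A$ involves no exceptional class other than $E_1$, put $m=m(A)$, and let $0\le k\le m$. The square of a nonzero section of $\Sym^kV\otimes\cO_\Gamma(A-mK)$ is a nonzero section of $\Sym^{2k}V\otimes\cO_\Gamma(2A-2mK)$. This bundle is a direct summand of $V^{\otimes2k}\otimes\cO_\Gamma(2A-2mK)$, which by Lemma~\ref{lem:atiyah} is a sum of line bundles
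\[
\cO_\Gamma(D)\otimes\tau,\qquad D=2A+(k-2m)K,\quad\tau^{\otimes2}\cong\cO_\Gamma.
\]
On $\Gamma$ the classes $2A$ and $K$ have degrees $m$ and $1$, so these line bundles have degree $k-m\le0$. They are nontrivial by \eqref{eq:generic}, since $E_2$ has coefficient $k-2m\ne0$ in $D$. Hence they have no nonzero sections, and Lemma~\ref{lem:leading} applies.
\end{proof}

For $B=\bP^2$, Proposition~\ref{prop:one} and Lemma~\ref{lem:reduction} give Krah's theorem \cite{Kr}.

We turn to the second involution of \cite{KKL}. On the ten-point blowup put
\[
v=-3H+2(E_1+E_2)+(E_3+\dots+E_7),\qquad w=-H+E_8+E_9+E_{10}.
\]
Then $v^2=-4$, $v.w=3$, $w^2=-2$ and $v.K=w.K=0$. So $v$ and $w$ span a unimodular sublattice of $K^\perp$. Let $\iota'$ be the isometry of $\Pic(X)$ that acts by $-1$ on this sublattice and by $+1$ on its orthogonal complement.

\begin{theorem}[{cf.\ \cite[Theorem 3.7]{KKL}}]\label{thm:10}
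On the blowup $X$ of $\bP^2$ at $10$ general points, the sequence $\cO_X(\iota'L_1),\dots,\cO_X(\iota'L_{13})$ is Krah's collection for another presentation of $X$ as a blowup of $\bP^2$ at $10$ general points. In particular it is exceptional, and its right orthogonal is a universal phantom.
\end{theorem}

\begin{proof}
Let $W_{10}$ be the group of isometries of $\Pic(X)$ generated by the permutations of the $E_i$ and the reflection in $H-E_1-E_2-E_3$. These generators correspond to renumbering the points and to the quadratic Cremona transformation at the first three. Both operations act birationally on configurations of ten points up to projective equivalence (see \cite[Chapter VI]{DO}). So for fixed $g\in W_{10}$ and general $X$, the classes $gH,gE_1,\dots,gE_{10}$ are the line class and the exceptional classes of a presentation of $X$ as a blowup at general points. Krah's collection for this presentation consists of the bundles $\cO_X(\iota gL_i)$. It therefore suffices to show that $g=\iota\iota'$ lies in $W_{10}$.

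The orthogonal projection of $H$ to the span of $v$ and $w$ is $-9v-13w$. Thus $\iota'H=H+18v+26w$, and $gH=6K-\iota'H=(61;30^2,20^3,12^5)$. Repeated quadratic transformations at the three largest multiplicities give
\begin{align*}
(61;30^2,20^3,12^5)&\to(42;20^2,12^5,11^2,1)\to(32;12^4,11^2,10^2,2,1)\\
&\to(28;12,11^2,10^2,8^3,2,1)\to(22;10^2,8^3,6,5^2,2,1)\\
&\to(16;8^2,6,5^2,4^2,2^2,1)\to(10;5^2,4^2,2^4,1)\\
&\to(6;4,2^4,1^3)\to(4;2^3,1^3)\to(2;1^3)\to H.
\end{align*}
So $ug$ fixes $H$ for some $u\in W_{10}$. An isometry fixing $H$ permutes the classes $\pm E_i$. Since $ug$ also fixes $K$, it permutes the $E_i$. Hence $g\in W_{10}$.
\end{proof}

\section{The phantom on the blowup of the second Hirzebruch surface}

\begin{proof}[Proof of Theorem~\ref{thm:F2}]
Here $K^2=-1$, so $m(E_i)=2$, $m(F)=4$ and $m(C)=0$. Therefore
\[
\iota(E_i)=2K-E_i=D_i,\qquad\iota(F)=4K-F=G,\qquad\iota(C)=-C=S.
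\]
So $\iota$ carries $(0,E_1,\dots,E_9,F,C+2F,C+3F)$ to $(0,D_1,\dots,D_9,G,S+2G,S+3G)$. The theorem follows from Lemma~\ref{lem:reduction} and Proposition~\ref{prop:one}.
\end{proof}

\end{document}
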